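\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}

\newcommand{\jar}{Jarn\'\i k}
\newcommand{\zun}{\v Zuni\'c}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Limiting Curve of \jar's Polygons, Without a Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Convex polygons whose edges are short primitive vectors go back to \jar's work
\cite{jarnik} on lattice points on convex curves. For a real number $t>0$, put
\begin{equation*}
V_t = \{ (q,a)\in\Z^2\colon \gcd(q,a)=1,\ |q|\le t,\ |a|\le t\}.
\end{equation*}
When $Q$ is a positive integer, the vectors of $V_Q$, laid end to end in
order of direction, form a convex polygon $P_Q$. For example, $P_1$ is an
octagon of width~3. We center $P_Q$ at the origin, so that it has all the
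symmetries of the square $E=[-1,1]^2$, and we write $\tilde P_Q$ for its dilate
through the points $(\pm1,0)$ and $(0,\pm1)$.

A sequence of curves is said to converge to a curve $A$ if, for each $\ep>0$,
all but finitely many of them lie in the $\ep$-neighborhood of $A$. The aim of
this note is a simpler proof, given in Section~2, of the main theorem of Martin
\cite{martin}.

\begin{theorem}[Martin]
The polygons $\tilde P_Q$ converge to the closed curve $C$ made up of the
parabolic arc
\begin{equation*}
y=\tfrac34x^2-1, \quad |x|\le\tfrac23,
\end{equation*}
and its rotations about the origin through $\pi/2$, $\pi$, and $3\pi/2$.
\label{main.thm}
\end{theorem}

Martin computes both coordinates of the vertices of $P_Q$. For each coordinate
he sieves with the M\"obius function, estimates the resulting triple sum, and
applies a truncated form of $\sum\mu(d)/d^2=6/\pi^2$. He then finds the center
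and the scale of the polygon and passes from vertices to edges. His second
version of the calculation \cite[Section 3]{martin} uses Riemann sums and keeps
the sieve. Earlier, \zun\ \cite{zunic98} had found the limit shape of the
closely related lattice polygons of least $\ell^\infty$-diameter. In
\cite{zunic17} he traces the technique to that paper and to \cite{zunic03}, and
points out that \jar's own polygons come from a disk rather than a square.
B\'ar\'any and Enriquez \cite{BE} treat polygons of least perimeter in an
arbitrary norm, again relying on estimates obtained with the M\"obius function.

Our proof makes two simplifications. First, we measure the widths of $P_Q$
instead of locating its vertices. One scalar sum then describes the whole
polygon, including its edges and its scale. Second, we do not sieve. The
imprimitive vectors form dilated copies of the smaller sets $V_{Q/d}$, whose
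total weight is only $\frac14+\frac19+\cdots<\frac23$. The limiting error in
our sum is therefore at most two thirds of itself, and so it vanishes. No
M\"obius function, value of $\zeta(2)$, or explicit error term is needed. The
only arithmetic used is that a nonzero lattice vector is, in exactly one way, a
positive multiple of a primitive vector.

Both devices are classical, and we claim only their use to shorten this proof.
Support functions are a standard way to describe polygons with central
symmetry \cite{schneider}, and they are applied to limit shapes of lattice
zonotopes in \cite{BBL}. Sorting pairs of integers by their greatest common
divisor is the familiar way to find the density of coprime pairs once it is
assumed to exist \cite{AP}. Using the same recursion to bound an error in terms
of itself goes back, to the best of our recollection, to Dirichlet's work
\cite{dirichlet} on the mean value of Euler's function. Our
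Lemma~\ref{width.lem} is a qualitative case of the estimates in
\cite[Section 3]{BE}, but we prove it from scratch.

The argument is not special to the square. Let $S\subset\R^2$ be a compact set
of positive area, with boundary of area zero and with the symmetries of $E$.
Following Martin, define $\tilde P_Q(S)$ as above, using the primitive vectors
in the dilate $QS$ as edges. In Section~3 we recover his results from
\cite[Section 3]{martin} in the following form.

\begin{theorem}
The polygons $\tilde P_Q(S)$ converge to the convex curve whose support
function is
\begin{equation*}
u\longmapsto \iint_S |u\cdot(x,y)|\,dx\,dy \bigg/ \iint_S |y|\,dx\,dy.
\end{equation*}
For the diamond $S=\{|x|+|y|\le1\}$, this is the curve
$\sqrt{1-|x|}+\sqrt{1-|y|}=1$.
\label{general.thm}
\end{theorem}

Theorem~\ref{main.thm} asserts no rate of convergence, although Martin's proof
yields $O((\log Q)/Q)$. In Section~4 we show that widths, combined with one
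M\"obius inversion, give an explicit bound with no logarithm.

\begin{theorem}
For $Q>5$, the polygon $\tilde P_Q$ lies between the dilates $(1-\frac5Q)C$ and
$(1+\frac5Q)C$.
\label{rate.thm}
\end{theorem}

The order $1/Q$ is to be expected from Niederreiter's theorem
\cite{niederreiter} on the discrepancy of the Farey fractions. The proof of
Theorem~\ref{main.thm} uses nothing from Sections 3 and~4.

\section{Polygons Defined by the Unit Square}

Throughout, $\lambda$ denotes a number in $[-1,1]$. For a closed convex curve
$A$, let
\begin{equation*}
h_A(\lambda)=\max_{(x,y)\in A}(\lambda x-y)
\end{equation*}
be the value of its support function at $(\lambda,-1)$. The four arcs of $C$
meet with common tangents, of slopes $\pm1$, so $C$ is convex. Its bottom arc
has slope $\lambda$ at the point $(2\lambda/3,\lambda^2/3-1)$, and hence
\begin{equation}
h_C(\lambda)=1+\lambda^2/3.
\label{hC}
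\end{equation}

As a point travels once around $P_Q$, the quantity $\lambda x-y$ rises from
$-h_{P_Q}(\lambda)$ to $h_{P_Q}(\lambda)$ and falls back again, for a total
variation of $4h_{P_Q}(\lambda)$. Along the edge $(q,a)$ it changes by
$\lambda q-a$. Since $\tilde P_Q$ is scaled so that $h_{\tilde P_Q}(0)=1$, it
follows that
\begin{equation}
h_{\tilde P_Q}(\lambda)=\frac{H(Q,\lambda)}{H(Q,0)},
\quad\text{where}\quad
H(t,\lambda)=\sum_{(q,a)\in V_t}|\lambda q-a|.
\label{hP}
\end{equation}

\begin{lemma}
There is a constant $c>0$ such that $H(t,\lambda)/t^3\to c\,(1+\lambda^2/3)$ as
$t\to\infty$, uniformly in $\lambda$.
\label{width.lem}
\end{lemma}

\begin{proof}
Let $G(t,\lambda)$ be the sum of $|\lambda q-a|$ over {\it all\/} lattice
points $(q,a)$ in $tE$. Then $G(t,\lambda)/t^3$ is a Riemann sum of mesh $1/t$,
and so
\begin{equation}
\frac{G(t,\lambda)}{t^3}\to\int_{-1}^1\int_{-1}^1|\lambda x-y|\,dy\,dx
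=\int_{-1}^1(1+\lambda^2x^2)\,dx=2(1+\lambda^2/3).
\label{riemann}
\end{equation}
The convergence is uniform because the integrands have a common bound and a
common Lipschitz constant. Sorting the nonzero lattice points by
$d=\gcd(q,a)$ gives
\begin{equation}
G(t,\lambda)=\sum_{d\ge1}d\,H(t/d,\lambda).
\label{gcd}
\end{equation}
Define $c$ by $c\sum_{d\ge1}d^{-2}=2$, and set
$e(t,\lambda)=H(t,\lambda)/t^3-c\,(1+\lambda^2/3)$ for $t>0$. Together,
(\ref{riemann}) and (\ref{gcd}) say that
\begin{equation}
e(t,\lambda)+\sum_{d\ge2}\frac{e(t/d,\lambda)}{d^2}\to0
\quad\text{uniformly in $\lambda$.}
\label{error}
\end{equation}
The sum $H(t,\lambda)$ has at most $9t^2$ terms (none if $t<1$), each at most
$2t$, so $|e|$ is bounded by some constant $M$. Thus
$L=\limsup_{t\to\infty}\sup_\lambda|e(t,\lambda)|$ is finite. For any positive
integer $N$, the terms of (\ref{error}) with $d>N$ total at most $M/N$ in
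absolute value, whence
\begin{equation*}
L\le L\sum_{2\le d\le N}\frac1{d^2}+\frac MN\le\frac23L+\frac MN.
\end{equation*}
Here we summed the telescoping bound $\frac1{d^2}<\frac1{d-1/2}-\frac1{d+1/2}$.
Letting $N\to\infty$ shows that $L=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Let $0<\ep<1$. By (\ref{hC}), (\ref{hP}), and Lemma~\ref{width.lem}, the
functions $h_{\tilde P_Q}$ tend uniformly to $h_C\ge1$. For all large $Q$ we
therefore have
\begin{equation}
(1-\ep)h_C\le h_{\tilde P_Q}\le(1+\ep)h_C \quad\text{on }[-1,1].
\label{sandwich}
\end{equation}
Every direction is carried to that of some $(\lambda,-1)$ by quarter turns,
which preserve both curves, so the support functions satisfy these inequalities
in all directions. A closed convex region is the intersection of its supporting
half-planes, and hence $\tilde P_Q$ lies between $(1-\ep)C$ and $(1+\ep)C$.
That is, each point of $\tilde P_Q$ equals $rp$ for some $p\in C$ and
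$|r-1|\le\ep$. As $C\subset E$, this point is within $2\ep$ of $C$.
\end{proof}

\section{Polygons Defined by Other Domains}

To prove Theorem~\ref{general.thm}, define $H$ and $G$ using $tS$ in place of
$tE$, and put $I(\lambda)=\iint_S|\lambda x-y|\,dx\,dy$. The identity
(\ref{gcd}) still holds, since $dv\in tS$ exactly when $v\in(t/d)S$. The ratio
$H(t,\lambda)/t^3$ is still bounded, since $S$ lies in a dilate of $E$. Because
the boundary of $S$ has area zero, the Riemann sums $G(t,\lambda)/t^3$ tend to
$I(\lambda)$, and they do so uniformly for the same reason as before.

The proof of Lemma~\ref{width.lem}, with $I(\lambda)/2$ in place of
$1+\lambda^2/3$, now shows that $H(t,\lambda)/t^3\to c\,I(\lambda)/2$
uniformly. In particular the polygons $\tilde P_Q(S)$ exist for large $Q$, and
by (\ref{hP}) their support functions at $(\lambda,-1)$ tend uniformly to
$I(\lambda)/I(0)$. The function of $u$ in Theorem~\ref{general.thm} is a norm
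with the symmetries of $E$, equal to 1 at $(0,-1)$. It is therefore the support
function of a convex curve with those symmetries, contained in $E$ and passing
through $(\pm1,0)$ and $(0,\pm1)$. The proof of Theorem~\ref{main.thm} applies
unchanged with this curve in place of $C$.

The diamond is a dilate of $E$ rotated through $\pi/4$, so its limiting curve
is a dilate of $C$ rotated through $\pi/4$. The appropriate map is
$(x,y)\mapsto\frac34(x-y,x+y)$, which sends the point
$(2\lambda/3,\lambda^2/3-1)$ of $C$ to
\begin{equation*}
\Big(1-\big(\tfrac{1-\lambda}2\big)^2,\ \big(\tfrac{1+\lambda}2\big)^2-1\Big).
\end{equation*}
These points trace the quarter of $\sqrt{1-|x|}+\sqrt{1-|y|}=1$ from $(0,-1)$
to $(1,0)$, and symmetry completes the proof of Theorem~\ref{general.thm}.

\section{Rate of Convergence}

We return to the square, where (\ref{riemann}) can be made almost exact. If $n$
and $s$ are integers with $|s|\le n$, then adding two triangular numbers gives
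\begin{equation*}
\sum_{a=-n}^n|s-a|=n(n+1)+s^2.
\end{equation*}
The left side is linear in $s$ between consecutive integers. For real
$s\in[-n,n]$ it therefore exceeds the right side by
$\{s\}(1-\{s\})\in[0,\frac14]$, where $\{s\}$ is the fractional part. Take
$n=\lfloor t\rfloor$ and $s=\lambda q$, and sum over $|q|\le n$. The right
sides total $n(n+1)(2n+1)(1+\lambda^2/3)$, and there is no excess when $q=0$ or
$\lambda=0$. Hence
\begin{equation*}
0\le G(t,\lambda)-h_C(\lambda)G(t,0)\le t/2.
\end{equation*}
The M\"obius function satisfies $|\mu|\le1$, and $\sum_{d\mid k}\mu(d)$ is 1
for $k=1$ and 0 for $k>1$. Thus (\ref{gcd}) inverts to
$H(Q,\lambda)=\sum_{d\le Q}\mu(d)\,d\,G(Q/d,\lambda)$, and consequently
\begin{equation}
|H(Q,\lambda)-h_C(\lambda)H(Q,0)|\le\sum_{d\le Q}d\cdot\frac Q{2d}=\frac{Q^2}2.
\label{explicit}
\end{equation}

It remains to bound $H(Q,0)$ from below. Of the $Q^2$ lattice points with
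$1\le q,a\le Q$, at most $\sum_{d\ge2}Q^2/d^2<2Q^2/3$ are imprimitive, and at
most $Q^2/6$ have $a\le Q/6$. This leaves at least $Q^2/6$ primitive points
with $a>Q/6$. Counting all four quadrants, we get $H(Q,0)\ge Q^3/9$. Dividing
(\ref{explicit}) by $H(Q,0)$ now gives $|h_{\tilde P_Q}-h_C|\le9/(2Q)$. So
(\ref{sandwich}) holds with $\ep=5/Q$, and Theorem~\ref{rate.thm} follows as in
Section~2.

\end{document}
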